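\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\begin{center}
{\Large\bf Zeta values in the one-loop energy of short strings in $AdS_5\times S^5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the odd zeta values in the one-loop energy of short finite-gap strings in $AdS_5\times S^5$, to all orders in the charges. They are generated by one contour integral of $\log\Gamma$ of differences of quasi-momenta. The rest of the energy is a finite sum of terms, whose expansion we show to have algebraic coefficients for the folded and pulsating elliptic strings. For every $k$, the leading coefficient of $\zeta_{2k+1}$ is fixed by the adjoint Casimir of degree $2k+2$ of $psu(2,2|4)$ and does not depend on the shape of the string. This extends the known universality of the $\zeta_3$ and $\zeta_5$ terms to all orders. We also obtain the first shape-dependent correction in closed form for every $k$.
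\end{abstract}

\tableofcontents

\section{Introduction}

Integrability reduces the spectrum of planar $\N=4$ SYM, and of the dual string in $AdS_5\times S^5$, to the quantum spectral curve \cite{qsc}. Formulas that cover all states and all orders of an expansion are nevertheless rare. A natural place to look for them is the semiclassical regime. There one expands the energy as $\sqrt\lambda\,\E+E_1+\dots$ at fixed rescaled charges, such as the $S^5$ momentum $\J=J/\sqrt\lambda$. Taking these charges small afterwards gives information on the light string states \cite{rt}.

The correction $E_1$ was computed in \cite{bmt,bdmtt}, following \cite{bd}, for four elliptic solutions: the folded and pulsating strings in $\mathbb R\times S^2$ and in $AdS_3$. Each transcendental constant was seen to enter with the same leading coefficient in all four cases,
\begin{equation}\label{obs}
E_1\supset\sqrt{2\N}\,\Big(-4\log2+\tfrac34\,\zeta_3\,\N-\tfrac{15}{16}\,\zeta_5\,\N^2\Big),
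\end{equation}
where $\N$ is the rescaled spin or oscillation number. With the fermion boundary conditions of the algebraic curve, the logarithm is absent and the other two signs are reversed \cite{gssv,gval}. The agreement was extended to several folded and circular strings in \cite{bgmrt}.

More recently, Drukker solved the quantum spectral curve order by order in $1/\sqrt\lambda$ \cite{drukker}. In particular, he gave the zeta terms of orders $\lambda^{-1/2}$ and $\lambda^{-1}$ in the squared energy for general states of a given level. Related universality rules are used as conjectural input in \cite{eggh}. In these works the zeta terms are found one order at a time.

In this paper we obtain them to all orders at one loop. Let $2\pi\theta_a$ and $q_a$ be the eight quasi-momenta and quasi-energies of a short finite-gap string. We show that
\begin{equation}\label{main}
E_1=-\frac1{2\kappa}\oint_\C\frac1{2\pi i}\sum_{a\ne b}\eta_a\eta_b\,\log\Gamma(1+\theta_a-\theta_b)\;d(q_a-q_b)+\frac{R}{\kappa}.
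\end{equation}
Here $\eta_a=\pm1$ distinguishes $AdS_5$ from $S^5$, $\kappa$ is the mean rate of global time, and $\C$ separates the left-moving from the right-moving part of the spectral plane. The remainder $R$ consists of finitely many frequencies, constants and integrals with rational kernels. Expanding (\ref{main}) gives the leading coefficient of every odd zeta value, Eq.~(\ref{lead}), and its first correction, Eq.~(\ref{nlo}).

We start from the algebraic curve rule for the fluctuation frequencies \cite{gv,viced,gsv}. Turning their sum into a contour integral is a known technique \cite{sn,gvd,gsv}, and it was argued in \cite{bgmrt} that zeta values are insensitive to the treatment of low modes. The new step is to sum over all pairs of sheets, rather than over the sixteen physical polarizations. The contribution of the cuts then telescopes.

\section{Short finite-gap strings}

\subsection{Quasi-momenta and quasi-energies}

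Consider a bosonic solution $g\in SU(2,2)\times SU(4)$ in conformal gauge, with $\sigma\in[0,2\pi]$. We split $i g^{-1}\partial_\mu g=K_\mu+P_\mu$ into its part in $\mathfrak h=so(1,4)\oplus so(5)$ and its coset part, and put $P_\pm=\frac12(P_\tau\pm P_\sigma)$. The Lax pair is $\partial_\mu\psi=iL_\mu\psi$, with
\begin{equation}
L_\sigma=K_\sigma+y^{-1}P_+-yP_-,\qquad L_\tau=K_\tau+y^{-1}P_++yP_- .
\end{equation}
In terms of the usual spectral parameter, $y=(x-1)/(x+1)$. We write
\begin{equation}
y=e^{-\vp},\qquad w=\sinh\vp ,
\end{equation}
and denote $\partial_\vp$ by a prime. The eight Bloch solutions are
\begin{equation}
\psi_a=e^{i(\theta_a\sigma+q_a\tau)}\chi_a ,
\end{equation}
with $\chi_a$ periodic in $\sigma$ and quasi-periodic in $\tau$. We set $\eta_a=1$ in the $AdS_5$ block and $\eta_a=-1$ in the $S^5$ block. For each of the 56 ordered pairs $\alpha=(a,b)$ with $a\neq b$, we put $\eta_\alpha=\eta_a\eta_b$ and $-\alpha=(b,a)$. For any vector $v$ we write $v_\alpha=v_a-v_b$.

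By a finite-gap solution we mean one with the following standard properties \cite{bksz,dv,viced}.
\begin{itemize}
\item[(a)] The only poles of $\theta$ and $q$ are at $y=0,\infty$, and these are not branch points. With $e=(1,1,-1,-1|1,1,-1,-1)$ and $\mu_\pm>0$,
\begin{equation}
\begin{aligned}
y\to0:&\quad \theta_a=e_a\mu_+/y+O(1),& q_a-\theta_a&=O(1),\\
y\to\infty:&\quad \theta_a=-e_a\mu_-\,y+O(1),& q_a+\theta_a&=O(1).
\end{aligned}
\end{equation}
\item[(b)] The inversion $y\to-y$ permutes the pairs $(\theta_a,q_a)$ within each block and reverses their sign, up to integer shifts of $\theta_a$ and constant shifts of $q_a$.
\item[(c)] There are finitely many branch points. They lie in disjoint topological discs $U_1,U_2,\dots$, outside which $\theta$ and $q$ are single valued. For each disc there are $\nu^d\in\mathbb Z^8$ and $c^d\in\mathbb C^8$ such that continuation inside $U_d$ only permutes the pairs $(\theta_a-\nu^d_a,\,q_a-c^d_a)$ within each block.
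\end{itemize}
For a single cut joining sheets $a$ and $b$, one takes $\nu^d_a$ to be its mode number and the other components to be zero. Cuts with no sheet in common can share a disc. Strings with no motion on $S^5$ have $\mu_\pm=0$, and we regard them as limits $\J\to0$.

We shall need the usual averaging formulas \cite{krich}. If the dual solutions are normalized by $\psi_a^\dagger\psi_a=1$, then $\partial_\mu(\psi_a^\dagger\psi_a')=i\psi_a^\dagger L_\mu'\psi_a$. Since $\chi_a^\dagger\chi_a'$ is bounded, averaging over the worldsheet gives
\begin{equation}\label{avg}
\theta_a'=\langle\psi_a^\dagger L_\sigma'\psi_a\rangle,\qquad
q_a'=\langle\psi_a^\dagger L_\tau'\psi_a\rangle .
\end{equation}

\subsection{The short string limit}

We call a family of solutions short if $\E$ is of order $\ep\to0$ and the following holds. At each $\tau$ an isometry brings the string to the form $g=e^{-iX}$, where $X$ is periodic, coset valued and of zero mean, and where $X$, $\partial_\sigma X$ and $P_\tau$ are uniformly $O(\ep)$. We also require that, in its rest frame, the string stay within $O(\ep)$ of the centre of $AdS_5$. Then
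\begin{equation}
\kappa\equiv\langle\partial_\tau t\rangle=\E+O(\ep^3).
\end{equation}

We have $P_\sigma=\partial_\sigma X+O(\ep^3)$ and $K_\sigma=O(\ep^2)$. The monodromy is therefore close to the identity in any fixed annulus around $|y|=1$, and its logarithm $2\pi i\,\ell$ is a convergent series in $X$ and $P_\tau$. The term of order $\ep^j$ in $\ell$ has three properties.
\begin{itemize}
\item It is a Laurent polynomial in $y$ of degree at most $j$, since each power of $y^{\pm1}$ comes with a factor $P_\mp$.
\item By the $\mathbb Z_2$ symmetry of the coset, it is odd in $y$ and coset valued for odd $j$. It is even in $y$ and $\mathfrak h$ valued for even $j$.
\item It vanishes at $y=\pm1$, where the connection is pure gauge.
\end{itemize}
With a bar denoting the mean over $\sigma$, the series begins as
\begin{equation}\label{ell1}
\ell=w\,p+O(\ep^2),\qquad p=\overline{P_\tau}.
\end{equation}
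The eigenvalues of $\ell/w$ at $y=1$ are the global charges. Hence $p$ has the doubly degenerate eigenvalues $\pm\E/2$ and $\pm\J/2$, up to errors $O(\ep^4)$ in $\E^2$ and $\J^2$.

We assume that the annulus contains a closed curve $\C$ around $y=0$ that meets none of the discs. Thus no cut runs across the whole annulus. We fix the integer ambiguity of $\theta$ by requiring that on $\C$ its components be the eigenvalues of $\ell$. In particular $|\theta_\alpha|<\frac12$ on $\C$, and $\sum_a\eta_a\theta_a=0$.

\section{Semiclassical quantization}

The fluctuation built from $\psi_a$ and $\psi_b^\dagger$ has momentum $\theta_\alpha(y)$ and worldsheet frequency $q_\alpha(y)$. It is bosonic for $\eta_\alpha=1$ and fermionic for $\eta_\alpha=-1$, and it is periodic when $\theta_\alpha(y)\in\mathbb Z$.

Let $\Phi$ be the set of the sixteen pairs with $e_a=1$ and $e_b=-1$. For $\alpha\in\Phi$ and $|n|\ge n_0$, with $n_0$ large, the equation $\theta_\alpha=n$ has one solution $y_\alpha(n)$ near $y=0$ if $n>0$, and one near $y=\infty$ if $n<0$. The one-loop energy is \cite{gv,viced,gsv}
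\begin{equation}\label{sum}
E_1=\frac{\Sigma_++\Sigma_-}{2\kappa}+\text{low modes},\qquad
\Sigma_\pm=\sum_{n\ge n_0}\sum_{\alpha\in\Phi}\eta_\alpha\,q_\alpha\big(y_\alpha(\pm n)\big).
\end{equation}
For any vector $v$,
\begin{equation}\label{canc}
\sum_{\alpha\in\Phi}\eta_\alpha=0,\qquad\sum_{\alpha\in\Phi}\eta_\alpha v_\alpha=0 .
\end{equation}
By the first identity we may replace $q$ in $\Sigma_\pm$ by $f=q\mp\theta$, which is regular at the relevant pole. Also, $y_\alpha(n)=2\mu_+/n+O(n^{-2})$ for all $\alpha\in\Phi$, and similarly near $y=\infty$. The second identity then shows that the summand is $O(n^{-2})$.

Different prescriptions have been used for the low modes and for the labelling of the high ones \cite{gv,bgmrt}. We do not need to choose among them. Call a quantity \emph{elementary} if it is a finite linear combination, with rational coefficients, of
\begin{itemize}
\item[(i)] values $q_\alpha(y)$ at points where $\theta_\alpha(y)$ is an integer;
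\item[(ii)] the number 1, the constants $c^d_a$, and the values $(q_a-\theta_a)(0)$ and $(q_a+\theta_a)(\infty)$;
\item[(iii)] integrals $\frac1{2\pi i}\oint q_\alpha\,d\theta_\alpha/(\theta_\alpha-n)$ along $\partial U_d$ or $\C$, with $n\in\mathbb Z$.
\end{itemize}
We write $\simeq$ for equality up to an elementary quantity. The low modes contribute terms of type (i).

A relabelling $\theta\to\theta+\nu$, $q\to q+c$, with $\nu\in\mathbb Z^8$, also changes $\Sigma_\pm$ by an elementary quantity. Indeed, it replaces $F_\alpha(n)=f_\alpha(y_\alpha(n))$ by $F_\alpha(n-\nu_\alpha)+c_\alpha-\nu_\alpha$. The constants drop out by (\ref{canc}). The shift of $n$ changes finitely many terms at the lower end of the sum, and leaves $-\sum_{\alpha\in\Phi}\eta_\alpha\nu_\alpha f_\alpha(0)$ at the upper end. The argument for $\Sigma_-$ is the same.

In (\ref{sum}) the fermions are periodic in the frame $g=e^{-iX}$. Imposing periodicity in a frame that turns by $2\pi$ along the string makes them antiperiodic in ours \cite{mikh}. To compare with \cite{bmt} we shall treat this choice too. It amounts to adding $\frac12$ to the four $AdS_5$ components of $\theta$ in the mode condition, and allowing half-integers in (i) and (iii).

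\section{One-loop correction to the energy}

\subsection{The contour integral}

We first compute $\Sigma_+$. Let $U_0$ be the complement of the discs, with $\nu^0=c^0=0$. In the part of $U_d$ inside $\C$, put
\begin{equation}
\theta^d=\theta-\nu^d,\qquad f^d=q-c^d-\theta^d,\qquad
\varpi^d_n=\sum_\alpha\eta_\alpha\,\frac{f^d_\alpha\,d\theta_\alpha}{\theta^d_\alpha-n}.
\end{equation}
From now on a sum over $\alpha$ runs over all 56 pairs, and pairs with constant $\theta_\alpha$ are dropped. By (c), the form $\varpi_n^d$ is single valued and meromorphic in $U_d$.

Each solution of $\theta^d_\alpha=n$ contributes $\eta_\alpha f^d_\alpha$, times its multiplicity, to the sum of residues. At $y=0$ each pair in $\pm\Phi$ has a further pole, with residue $-\eta_\alpha f^d_\alpha(0)$. These cancel between $\alpha$ and $-\alpha$.

For $n\ge n_0$ the only solutions are the 32 near $y=0$. Those from $\Phi$ give $\Sigma_+$ up to a relabelling, and by (b) so do those from $-\Phi$. The values $n<n_0$ give elementary terms. The residue theorem, applied in each region, therefore yields
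\begin{equation}\label{res}
2\Sigma_+\simeq\lim_{\Lambda\to\infty}\sum_{n=1}^\Lambda\frac1{2\pi i}\Big[\oint_\C\varpi^0_n+\sum_{d\ge1}\oint_{\partial U_d}(\varpi^d_n-\varpi^0_n)\Big].
\end{equation}
The last sum runs over the discs inside $\C$. If a pole lies on a contour, we move the contour slightly.

The integrand on $\partial U_d$ is
\begin{equation}
\varpi^d_n-\varpi^0_n=\sum_\alpha\eta_\alpha\Big\{f^d_\alpha\Big[\frac1{\theta_\alpha-\nu^d_\alpha-n}-\frac1{\theta_\alpha-n}\Big]+\frac{\nu^d_\alpha-c^d_\alpha}{\theta_\alpha-n}\Big\}\,d\theta_\alpha .
\end{equation}
The last term integrates to a constant times the winding number of $\theta_\alpha-n$, which is zero for large $n$. Since $\nu^d_\alpha$ is an integer, the square bracket telescopes. Its sum over $n$ consists of $|\nu^d_\alpha|$ simple fractions independent of $\Lambda$, plus $O(1/\Lambda)$. Each fraction gives an integral of type (iii) and multiples of winding numbers. Thus all the discs contribute elementary terms.

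On $\C$ we can expand in $\theta_\alpha$:
\begin{equation}\label{geo}
\sum_{n=1}^\Lambda\varpi^0_n=-\sum_{l\ge0}\Big(\sum_{n=1}^\Lambda\frac1{n^{l+1}}\Big)\sum_\alpha\eta_\alpha\,f^0_\alpha\,\theta_\alpha^{\,l}\,d\theta_\alpha .
\end{equation}
The terms with odd $l$ cancel between $\alpha$ and $-\alpha$. The term $l=0$ vanishes because the Killing form does. Explicitly, since $\sum_a\eta_a=0$,
\begin{equation}\label{kill}
\sum_\alpha\eta_\alpha v_\alpha\theta_\alpha=-2\sum_a\eta_av_a\sum_b\eta_b\theta_b=0
\end{equation}
for any $v$. The remaining series converges uniformly, and we can let $\Lambda\to\infty$. Integrating by parts and dropping the exact forms $\theta_\alpha^{2k+1}d\theta_\alpha$, we get
\begin{equation}
2\Sigma_+\simeq\sum_{k\ge1}\frac{\zeta_{2k+1}}{2k+1}\oint_\C\frac1{2\pi i}\sum_\alpha\eta_\alpha\,\theta_\alpha^{2k+1}\,dq_\alpha .
\end{equation}

For $\Sigma_-$ we work outside $\C$, with $f=q+\theta$ and denominators $\theta_\alpha+n$. The even terms in (\ref{geo}) change sign, and so does the orientation of the boundary. The result is therefore the same. Altogether,
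\begin{equation}\label{Zk}
E_1=\sum_{k\ge1}\zeta_{2k+1}Z_k+\frac R\kappa,\qquad
Z_k=\frac1{2\kappa(2k+1)}\oint_\C\frac1{2\pi i}\sum_\alpha\eta_\alpha\,\theta_\alpha^{2k+1}\,dq_\alpha ,
\end{equation}
with $R$ elementary. This is (\ref{main}), because the linear and even terms in the Taylor series of $\log\Gamma(1+\theta_\alpha)$ cancel as above. The coefficients $Z_k$ do not depend on the summation prescription. No expansion in $\ep$ has been made so far.

For antiperiodic fermions, the fermionic denominators on $\C$ are $\theta_\alpha\pm\frac12-n$. Up to terms of type (iii), they can all be replaced by $\theta_\alpha-(n-\frac12)$. The fermionic terms of (\ref{Zk}) are then modified by
\begin{equation}\label{anti}
\zeta_{2k+1}\to(2^{2k+1}-1)\,\zeta_{2k+1}.
\end{equation}
There is also a purely fermionic term with $k=0$, whose coefficient is $\sum_{n\ge1}\big(\frac1{n-1/2}-\frac1n\big)=2\log2$.

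\subsection{The remainder}\label{secR}

We now give a condition under which $R$ contains no transcendental constants. Suppose that the discs can be kept fixed as $\ep\to0$. Suppose also that, on $\C$ and on each $\partial U_d$, the functions $\theta$ and $q$ are convergent series in $\ep$ whose coefficients are rational functions of $y$ over the algebraic numbers. Let the $c^d$ be series with algebraic coefficients too. We claim that every elementary quantity is then a Puiseux series in $\ep$ with algebraic coefficients.

For an integral of type (iii), choose the contour to avoid the zeros of the leading coefficient of $\theta_\alpha-n$. The integrand can then be expanded, and each coefficient is a sum of residues of a rational function.

For the other terms we use power sums. The sum $\sum_a f^d_a(0)^l$ is the integral of $\sum_a(f^d_a)^l\,dy/(2\pi i y)$ over the boundary of the region containing $y=0$. Similarly, the sum of $(f^d_\alpha)^l$ over the solutions of $\theta^d_\alpha=n$ in a region is the boundary integral of
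\begin{equation}
\frac1{2\pi i}\sum_\alpha\frac{(f^d_\alpha)^l\,d\theta_\alpha}{\theta^d_\alpha-n},
\end{equation}
corrected by powers of $f^d_\alpha(0)$. The regions outside $\C$ are treated in the same way. By Newton's identities, the quantities of types (i) and (ii) are thus algebraic over the field of Puiseux series with algebraic coefficients. That field is algebraically closed, which proves the claim. If a ratio such as $\J/\E$ is held fixed, the coefficients are algebraic in this ratio.

The elliptic strings satisfy the hypotheses. They move in $\mathbb R\times S^3$ or $AdS_3\times S^1$, so the monodromy splits into $2\times2$ blocks. Each non-trivial block is described by a curve of genus one \cite{dv,kz}, with one cut near $y=0$ and one near $y=\infty$. We can take the two discs to be $|y|\le\frac12$ and $|y|\ge2$.

The forms $d\theta$ and $dq$ are normalized differentials of the second kind on this curve, and the $c^d$ are fixed by the frequencies of the solution. All these data depend algebraically on the modulus and on $\mathbb K/\pi$ and $\mathbb E/\pi$, which are power series with rational coefficients. Expanding the differentials on a circle of fixed radius gives Laurent polynomials. No logarithm arises on integration, since $\theta$ and $q$ are single valued there.

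For these strings, then, $E_1$ is linear in the odd zeta values to all orders, with algebraic coefficients, and $Z_k$ is the whole coefficient of $\zeta_{2k+1}$. There are no even zeta values. The constant $\log2$ occurs only for antiperiodic fermions.

\subsection{Leading terms and universality}

We return to a general short finite-gap string. The integrand of $Z_k$ is a polynomial in
\begin{equation}
\sum_a\eta_a\theta_a^l=\str\ell^l,\qquad\sum_a\eta_a\theta_a^l\,q_a'=\langle\str(\ell^lL_\tau')\rangle ,
\end{equation}
where we used (\ref{avg}). It is therefore holomorphic in the whole annulus. If $[\,\cdot\,]_0$ denotes the constant Laurent coefficient in $y$, then
\begin{equation}\label{Z0}
Z_k=-\frac1{2\kappa(2k+1)}\Big[\sum_\alpha\eta_\alpha\,\theta_\alpha^{2k+1}q_\alpha'\Big]_0 .
\end{equation}
We shall use
\begin{equation}\label{mom}
[w^{2k+2}]_0=-(2k+1)\beta_k,\qquad
[w^{2k+4}]_0=-\frac{2k+3}{2k+4}\,[w^{2k+2}]_0,\qquad
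\beta_k=\binom{1/2}{k+1}.
\end{equation}

At leading order $\ell=wp$ and $\overline{L'_\tau}=wp$. The sum in (\ref{Z0}) is then $w^{2k+2}$ times the supertrace of $(\operatorname{ad}p)^{2k+2}$, which we call $2T_k$. Counting eigenvalues, and putting $\E_\pm=\frac12(\E\pm\J)$, we find
\begin{equation}
T_k(\E,\J)=4\E^{2k+2}+4\J^{2k+2}-8\E_+^{2k+2}-8\E_-^{2k+2}.
\end{equation}
Corrections of odd relative order in $\ep$ are odd in $y$ and do not contribute to (\ref{Z0}). Hence
\begin{equation}\label{lead}
\boxed{\ Z_k=\binom{1/2}{k+1}\frac{T_k(\E,\J)}{\E}+O(\ep^{2k+3})\ }
\end{equation}
for every $k\ge1$. All dependence on the shape and on the mode numbers has dropped out. The reason is that the logarithm of the monodromy on $\C$ is, to leading order, the global charge. These leading terms sum to
\begin{equation}
\frac1\E\sum_{n\ge1}\Big[4\sqrt{n^2+\E^2}+4\sqrt{n^2+\J^2}-8\sqrt{n^2+\E_+^2}-8\sqrt{n^2+\E_-^2}+8n\Big].
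\end{equation}

\subsection{The first shape-dependent terms}

Write the four $AdS_5$ components of $\theta$ as $\frac12(\pm\theta_E\pm s_1\pm s_2)$, with an even number of minus signs. Write the $S^5$ components in the same way in terms of $\theta_J,r_1,r_2$. We assume that $\J$ is of order $\ep$, so that $s$ and $r$ are $O(\ep^2)$. The argument also applies if the $S^5$ part of $p$ vanishes. In that case we set $\theta_J=\J=0$ and include all three $S^5$ eigenvalues in $r$.

Expanding to second order in $s$ and $r$, we have
\begin{equation}\label{cas}
\sum_\alpha\eta_\alpha\theta_\alpha^{2k+2}=2T_k+2(2k+2)(2k+1)\big(G_k\,s^2+\tilde G_k\,r^2\big)+O(\ep^{2k+6}).
\end{equation}
Here $T_k$, $G_k$ and $\tilde G_k$ are evaluated at $(\theta_E,\theta_J)$, and
\begin{equation}
G_k(\E,\J)=\E^{2k}-\E_+^{2k}-\E_-^{2k},\qquad
\tilde G_k(\E,\J)=\J^{2k}-\E_+^{2k}-\E_-^{2k}.
\end{equation}
The sum in (\ref{Z0}) is the derivative of (\ref{cas}) along $q'$, divided by $2k+2$.

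\medskip\noindent\underline{\em The large eigenvalues}

\smallskip\noindent
In the vector representation, $\theta_E/w$ is a simple, isolated eigenvalue of $\ell/w$. In its perturbative expansion, and in that of its projector, the term of relative order $\ep^j$ has degree at most $j$ in $y^{\pm1}$. Odd orders of the eigenvalue vanish by the $\mathbb Z_2$ symmetry. Thus
\begin{equation}\label{thE}
\theta_E=\E w+A_Ew^3+\hat A_Ew^2\cosh\vp+O(\ep^5),\qquad A_E,\hat A_E=O(\ep^3).
\end{equation}

We have $L_\tau'-L_\sigma'=-2yP_-$ and $L_\tau'+L_\sigma'=2P_+/y$. By (\ref{avg}), at order $\ep^3$ the function $q_E-\theta_E$ has no $y^{-3}$ term and $q_E+\theta_E$ has no $y^3$ term. At $y=\pm1$ the Bloch solution follows the string itself, so $q_E(\pm1)=\pm\kappa$ for a suitable additive constant. Hence
\begin{equation}\label{qE}
q_E=(\kappa+A_Ew^2)\cosh\vp+\hat A_Ew^3+O(\ep^3)\,w+O(\ep^5),
\end{equation}
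where the coefficient of $w$ is independent of $y$.

The same formulas hold for $\theta_J$ and $q_J$, with $\J$, $A_J$ and $\Omega\kappa$ in place of $\E$, $A_E$ and $\kappa$. Here $\Omega=\partial\E/\partial\J$, at fixed values of the other action variables, is the angular velocity on $S^5$. The constants $A_{E,J}$ are Pohlmeyer-type invariants \cite{pohl} of the flat-space solution.

The last two corrections in (\ref{qE}) of order $\ep^3$, and the $\hat A$ term in (\ref{thE}), give contributions odd under $\vp\to-\vp$. They drop out of (\ref{Z0}). We may therefore use
\begin{equation}
\frac{q_E'}\kappa=w+\frac{A_E}\E(2w+3w^3),\qquad
\frac{q_J'}\kappa=\Omega w+\frac{A_J}\E(2w+3w^3).
\end{equation}
Euler's relation for the homogeneous functions $\partial_\E T_k$ and $\partial_\J T_k$ then gives, to the order needed,
\begin{equation}\label{Tpart}
\frac{q'\cdot\nabla T_k}\kappa=w^{2k+2}(\partial_\E+\Omega\,\partial_\J)T_k+\big[(2k+4)w^{2k+4}+2w^{2k+2}\big]\frac{(A_E\partial_\E+A_J\partial_\J)T_k}{\E}.
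\end{equation}
By (\ref{mom}), the constant term of the square bracket is $-(2k+1)[w^{2k+2}]_0$.

\medskip\noindent\underline{\em The small eigenvalues}

\smallskip\noindent
At a given $\tau$, let $X_L(\tau+\sigma)$ and $X_R(\tau-\sigma)$ be the oscillating parts of the flat-space solution with the same Cauchy data. Then $P_+=\frac12p+\dot X_L$ and $P_-=\frac12p+\dot X_R$, up to $O(\ep^3)$. Define
\begin{equation}
Y=e^\vp X_L+e^{-\vp}X_R,\qquad S_{L,R}=-i\,\overline{[X_{L,R},\dot X_{L,R}]}.
\end{equation}
The periodic gauge transformation that makes $L_\sigma$ constant is $h=e^{iY}(1+O(\ep^2))$. It gives
\begin{align}
h^{-1}\ell\,h&=wp+w\,(e^\vp S_L+e^{-\vp}S_R)+O(\ep^3),\label{l2}\\
\overline{h^{-1}L_\tau'h}&=wp+e^{2\vp}S_L-e^{-2\vp}S_R+i\,\partial_\tau\overline{[X_L,X_R]}+O(\ep^3).\label{Lt2}
\end{align}
In (\ref{l2}) the second-order term is the mean of $K_\sigma-\frac i2[Y,\partial_\sigma Y]$. Its $y$-independent part is fixed by $\ell=0$ at $y=1$. In (\ref{Lt2}) the second-order term is the mean of $-i[Y,L'_\tau]$.

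Let $\ell_\perp$ be the block of $h^{-1}\ell h$ complementary to the eigenvalues $\pm\theta_E$ and $\pm\theta_J$. To leading order, it is the projection of the second-order term of (\ref{l2}) onto the rotations that fix $p$. We denote the projected $S_L\pm S_R$ by $S_\pm$ in $AdS_5$ and by $\tilde S_\pm$ in $S^5$. Their squares are the sums of the squared rotation eigenvalues. In particular, $S_+$ and $\tilde S_+$ are the total spins.

By (\ref{avg}), $s\cdot q_s'$ is the time average of the normalized trace of $\ell_\perp$ with (\ref{Lt2}). The term $wp$ does not contribute at order $\ep^4$. To see this, write $wp=h^{-1}\ell h-\delta$ with $\delta=O(\ep^2)$, and note that $\tr\ell_\perp^2$ and $\tr\ell_\perp\delta$ agree at this order. The total derivative averages to zero, at the same order, over each interval $\Delta\tau=2\pi$. Up to terms odd in $\vp$, we obtain
\begin{equation}\label{ss}
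\begin{aligned}
s^2&=w^2(1+w^2)\,S_+^2+w^4S_-^2,\\
s\cdot q_s'&=2w^2(1+w^2)\,S_+^2+w^2(1+2w^2)\,S_-^2 .
\end{aligned}
\end{equation}
The derivative of $G_k\,s^2$ along $q'$ is $2G_k(\E,\J)\,w^{2k}(k\,s^2+s\cdot q'_s)$. From (\ref{mom}) and (\ref{ss}),
\begin{equation}\label{spart}
\big[w^{2k}(k\,s^2+s\cdot q_s')\big]_0=-\tfrac12(2k+1)\beta_k\big(S_+^2-(2k+1)S_-^2\big).
\end{equation}
The same holds for $r$ and $\tilde S_\pm$.

\medskip
Inserting (\ref{Tpart}) and (\ref{spart}) in (\ref{Z0}), we arrive at
\begin{equation}\label{nlo}
\boxed{\begin{aligned}
\frac{Z_k}{\beta_k}={}&\frac1{2k+2}\Big[\partial_\E+\Omega\,\partial_\J-\frac{2k+1}\E\,(A_E\partial_\E+A_J\partial_\J)\Big]T_k\\
&+\frac{2k+1}\E\Big[G_k\big(S_+^2-(2k+1)S_-^2\big)+\tilde G_k\big(\tilde S_+^2-(2k+1)\tilde S_-^2\big)\Big]+O(\ep^{2k+5}).
\end{aligned}}
\end{equation}
The derivation applies to the bosonic and fermionic terms separately. The latter are those containing $\E_\pm$, so the antiperiodic case follows from (\ref{anti}).

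\section{Examples and concluding remarks}

\noindent\underline{\em Folded and pulsating strings}

\smallskip\noindent
In flat space these strings have circular left- and right-movers in one plane, with mode number $m$. The two spins are parallel for the folded string and opposite for the pulsating one. The non-zero combination $S_+$ or $S_-$ has magnitude $\rho^2/2m$, where $\rho^2=\E^2-\J^2$.

For a string in $\mathbb R\times S^2$ we have $\theta_E=\E w$ exactly, so $A_E=0$. For a string in $AdS_3\times S^1$ we have $A_J=0$, and $A_E$ is fixed by the most singular powers of $y$. These come from $P_+/y$ alone, which is constant in a frame rotating with angle $m\sigma$. With $z=1/2y$, its eigenvalues in that frame give
\begin{equation}
\theta_E\to\tfrac12\sqrt{(m+z\E)^2-z^2\rho^2}-\tfrac12\sqrt{(m-z\E)^2-z^2\rho^2}=z\E+\frac{\E\rho^2}{2m^2}\,z^3+\dots
\end{equation}
The right-movers give the same coefficient, so $A_E=\E\rho^2/2m^2$.

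At $\J=0$, Eq.~(\ref{nlo}) becomes
\begin{equation}\label{ell}
Z_k=\beta_k\,\E^{2k+1}\Big[4(1-\xi_k)+(2k+1)\,\gamma_k\,\frac{\E^2}{m^2}+O(\E^4)\Big].
\end{equation}
Here $\xi_k=4^{-k}$ for periodic fermions and $\xi_k=2-4^{-k}$ for antiperiodic ones. The logarithmic term of the antiperiodic case is the part of $Z_0$ linear in $\xi_0$, evaluated at $\xi_0=2\log2$. The coefficients $\gamma_k$ are listed below.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
 & $\gamma_k$ & $b$ & $\N\log2$ & $\N^2\zeta_3$\\ \hline
folded, $\mathbb R\times S^2$ & $-\frac12\xi_k$ & $\frac18$ & $-\frac32$ & $\frac{51}{32}$\\
folded, $AdS_3$ & $-\frac74+\frac32\xi_k$ & $\frac38$ & $\frac32$ & $-\frac{15}{32}$\\
pulsating, $\mathbb R\times S^2$ & $\frac12(2k+1)\xi_k$ & $-\frac18$ & $\frac32$ & $-\frac{135}{32}$\\
pulsating, $AdS_3$ & $-2(1-\xi_k)-\frac14(2k+1)(1-2\xi_k)$ & $\frac58$ & $\frac52$ & $-\frac{117}{32}$
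\end{tabular}
\end{center}

For $m=1$ the classical energies are $\E=\sqrt{2\N}\,(1+b\N+\dots)$ \cite{bmt}. With antiperiodic fermions, (\ref{ell}) reproduces (\ref{obs}) and continues it with $+\frac{315}{256}\zeta_7\N^3$. The last two columns show the subleading coefficients of $E_1/\sqrt{2\N}$ that follow from (\ref{ell}). All eight agree with the Lam\'e computation of \cite{bmt}. Changing the boundary condition reverses $1-\xi_k$ for every $k$, which explains the opposite signs in \cite{gval,bgmrt}.

There is also a check for all $k$ at once. For the folded string in $AdS_3\times S^1$ with $m=1$ and spin $\mathcal S$, one has $\E=\J+\mathcal S\sqrt{1+\J^2}/\J+O(\mathcal S^2)$. The term of order $\mathcal S^2$ in (\ref{nlo}) is then
\begin{equation}
\binom{-3/2}{k}\,\mathcal S^2\J^{2k-3}(1-\J^2).
\end{equation}
The same coefficient of $\zeta_{2k+1}$ results from expanding the mode sum in Eq.~(2.4) of \cite{gval} at small $\J$.

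\medskip\noindent\underline{\em General states}

\smallskip\noindent
Define $2\N=[w^{-2}\sum_a\eta_a\theta_a^2]_0$. This is the integral of $\sum_a\eta_a\theta_a^2\,d\coth\vp/2\pi i$ along $\C$, and the integrand is regular at $y=0$. We shrink $\C$ onto the discs, in each of which $\sum_a\eta_a(\theta_a-\nu_a^d)^2$ is single valued. What remains is the sum of the filling fractions $\oint\theta_a\,d\coth\vp$ weighted by mode numbers. Thus $\N$ is the rescaled string level.

Put $D_\pm=S_\pm^2-\tilde S_\pm^2$. Equations (\ref{thE}) and (\ref{ss}) give
\begin{equation}
2\N=\E^2-\J^2-(\E A_E-\J A_J)+\tfrac12(D_+-D_-)+O(\ep^6).
\end{equation}
Let $H$ be the classical curvature correction to the quadratic Casimir, defined by $\E^2-\J^2+D_+=2\N+H$. We use $T_1=3(\E^2-\J^2)^2$ and $G_1=-\tilde G_1=\frac12(\E^2-\J^2)$, and eliminate $A_{E,J}$ and $\Omega$ from (\ref{nlo}). The result is
\begin{equation}\label{z3}
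2\E Z_1=-3\N^2+\frac32\,\N\,\frac{\partial(\J^2H)}{\partial\J^2}+O(\ep^8).
\end{equation}

For the folded and the equal-spin circular strings of \cite{bgmrt}, $H=\J^2\N+\frac52\N^2$ in $AdS_5$ and $H=\J^2\N-\frac12\N^2$ in $S^5$. Equation (\ref{z3}) then gives the coefficients $\frac{15}4$ and $-\frac34$ of $\N^3\zeta_3$ found there.

To compare with \cite{drukker}, put $\N=2L/\sqrt\lambda$ and $\J^2=2\hat\jmath^2/\sqrt\lambda$, and identify $\lambda H$ with the leading shift $-2(c_{+,1}+c_{-,1})$ of that paper. Equations (\ref{lead}) and (\ref{z3}) contribute to the squared energy
\begin{equation}
-\frac{12L^2\zeta_3}{\sqrt\lambda}+\frac1\lambda\Big\{-6L\,\frac{\partial}{\partial\hat\jmath^2}\big[\hat\jmath^2(c_{+,1}+c_{-,1})\big]\zeta_3+30L^2(L+\hat\jmath^2)\,\zeta_5\Big\}.
\end{equation}
This agrees with Eqs.~(2.13) and (J.35) of \cite{drukker}, which were derived for general states by a different method.

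At $\hat\jmath=0$, the all-order continuation of the universal terms is
\begin{equation}\label{allk}
32\binom{1/2}{k+1}(4^k-1)\,\frac{L^{k+1}\zeta_{2k+1}}{\lambda^{k/2}} .
\end{equation}
Setting $L=1$ is an extrapolation outside the semiclassical regime, which we have not justified. It gives $8\beta_k(4^k-1)$ for the coefficient of $\zeta_{2k+1}\lambda^{-(2k+1)/4}$ in the Konishi dimension. The first three values, $-3$, $\frac{15}2$ and $-\frac{315}{16}$, are the known ones \cite{egr}. The next is $\frac{1785}{32}$. We have not compared it with the higher orders tabulated in \cite{drukker}.

\medskip
We close by stating what remains open. Equations (\ref{main}), (\ref{lead}) and (\ref{nlo}) hold for any number of cuts, but we have proved that $R$ is free of zeta values only under the hypotheses of Section~\ref{secR}. The agreement with \cite{drukker} suggests that the separation is the right one in general. We have not determined $R$ itself, which depends on the prescription for the low modes. Finally, products such as the $\zeta_3^2$ term of \cite{egr} lie beyond one loop. It would be interesting to know whether their leading coefficients are also fixed by the Casimirs.

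\end{document}
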